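\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Ty}{\mathcal{T}}
\newcommand{\st}{{\ast}}
\newcommand{\be}{{\beta\eta}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\er}[1]{\lvert #1\rvert}
\newcommand{\dc}{{:}}
\newcommand{\tel}[2]{\langle #1\dc #2\rangle}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\PAw}{\mathrm{PA}_\omega}

\title{The Price of Church--Rosser for $\beta\eta$:\\
Termination, Unprovability and Type:Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

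\begin{document}
\maketitle

\begin{abstract}
The Church--Rosser theorem for $\beta\eta$ on well-typed terms is known for functional
pure type systems that normalise. Geuvers and Werner showed that it fails in the presence
of a fixed-point combinator, and left open whether it fails in any pure type system.
We prove a general converse to the positive result. In a large class of systems, with or
without dependent types, the Church--Rosser property implies that all closed programs of
unit or natural number type terminate. Hence it fails in every inconsistent system of the
class. It follows that $\beta\eta$-reduction is not even locally confluent on the legal
terms of Type:Type with $\beta\eta$-conversion. Moreover, our argument is finitary, and so
the Church--Rosser theorems for $F_\omega$ and for the Calculus of Constructions, although
true, are not provable in higher-order arithmetic.
\end{abstract}

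\section{Introduction}

The Church--Rosser theorem is the starting point of the metatheory of most typed
$\lambda$-calculi. For $\beta$-reduction it holds for all raw terms, its proof is
combinatorial, and it is available in every pure type system \cite{Bar92}, whether or not
the system makes sense as a logic.

The situation changes when $\eta$ is added to a calculus whose abstractions record their
domains. As Nederpelt observed \cite{Ned73}, there is a peak
\begin{equation}\label{eq:ned}
\lambda x\dc A.\,M \;\longleftarrow_\beta\;
\lambda x\dc A.\,(\lambda x\dc B.\,M)\,x \;\longrightarrow_\eta\; \lambda x\dc B.\,M ,
\end{equation}
whose ends need not have a common reduct. One therefore restricts attention to well-typed
terms. Geuvers \cite{Geu92,Geu93} proved that $\beta\eta$-convertible terms of the same type
have a common reduct in every functional pure type system that is $\beta\eta$-normalising.
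This covers $F_\omega$ and the Calculus of Constructions.

Normalisation is a heavy assumption for a statement about rewriting, and it is natural to
ask whether it can be dropped. Geuvers and Werner \cite{GW94} linked this question to a
second open problem: they showed that a fixed-point combinator refutes the Church--Rosser
property. They built such a combinator in an \emph{extension} of $\lambda\st$, the system
with a type of all types, and concluded that in some calculi the property depends on logical
consistency. For pure type systems themselves their result is conditional. The known
paradoxes give only \emph{looping} combinators, that is, families with
$Y_n f =_\beta f\,(Y_{n+1} f)$ \cite{How87,CH94,Coq23}.

Three questions are left by their work. Does the Church--Rosser property fail in
$\lambda\st$? Is such a failure an accident of one paradox, or does every inconsistency
produce it? And could a consistent system, such as the Calculus of Constructions, still
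have a combinatorial proof of the property?

In this paper we answer the three questions with one construction, which needs neither a
fixed-point nor a looping combinator. From an arbitrary divergent program we obtain a
divergent term $W_C$ of type $(C\to C)\to B$ in which the type $C$ occurs \emph{only in the
domains of abstractions}. By \eqref{eq:ned}, conversion cannot see domains, so the terms
$W_C\,(\lambda y\dc C.\,y)$ are all convertible. On the other hand, $W_C$ never consumes
its argument, so reduction never forgets $C$.

\subsection{Contribution}

\subsubsection{Church--Rosser Implies Termination}
Our main result (Theorem~\ref{thm:main}) concerns \emph{logical} systems. These are the
functional extensions of $F_\omega$ that keep proofs apart from other terms
(Definition~\ref{def:logical}); types may depend on proofs. We show that a single divergent
program in such a system refutes the Church--Rosser property, both there and in every
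system into which it maps. If the latter has dependent types, local confluence fails too.

\subsubsection{Consequences, Consistent and Inconsistent}
On the inconsistent side, the Church--Rosser property fails in $\lambda U^-$, $\lambda U$
and $\lambda\st$, and $\lambda\st$ is not locally confluent (Corollary~\ref{cor:star}).
On the consistent side, Geuvers' theorem is unprovable in higher-order arithmetic, already
for $F_\omega$ (Corollary~\ref{cor:unprov}).

Throughout, $\beta\eta$-conversion is the untyped relation on raw terms, as in
\cite{Geu92}. We make no claim about systems with a typed equality judgement. Nor do we
settle whether $\lambda\st$ with $\beta$-conversion alone has a fixed-point combinator,
although we record that it has one when conversion includes $\eta$
(Proposition~\ref{prop:theta}).

\subsection{Related Work}
Besides \cite{GW94}, the closest work is that of Barthe and Coquand \cite{BC06}. They extract
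from Hurkens' paradox \cite{Hur95} a term that is not a fixed-point combinator for $\beta$,
but becomes one once domains are erased. Combined with \eqref{eq:ned}, this comes close to
Corollary~\ref{cor:star}, since what is left is to control $\eta$-steps. Their argument
rests on the periodic behaviour of one particular term. Ours assumes nothing about the
divergent term, and this is what gives the general theorem and the unprovability result.

Coquand and Herbelin \cite{CH94} also start from an arbitrary inconsistency. They use an
$A$-translation to obtain looping combinators in non-dependent systems, and our notion of
logical system is adapted from theirs. Our translation combines two familiar devices.
Propositions become indexed families, as in forcing translations \cite{JTS12}, and
variables are doubled, as in the syntactic treatment of logical relations \cite{BJP12}.
The use of \eqref{eq:ned} to change domains is due to Geuvers \cite{Geu92}, and it is used
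against the Church--Rosser property in \cite{GW94}. For recent metatheory of conversion
that does not rely on normalisation, see \cite{CC26}.

\section{What Conversion Cannot See}\label{sec:pts}

In this section we fix the calculi and the two properties under study. We then isolate two
facts about erasure on which our counterexamples rest.

\subsection{Pure Type Systems with Two Conversions}

A \emph{pure type system} $\Sy$ is specified by a set of sorts, a set of axioms $s_1:s_2$
and a set of rules $(s_1,s_2,s_3)$. We abbreviate $(s_1,s_2,s_2)$ to $(s_1,s_2)$. The system
is \emph{functional} if the last component of an axiom or a rule is determined by the
others. Terms, taken up to renaming of bound variables, are given by
\[
M,N,A,B ::= x \mid s \mid M\,N \mid \lambda x\dc A.\,M \mid \Pi x\dc A.\,B .
\]
We call $A$ the \emph{domain} of $\lambda x\dc A.\,M$. Reduction is generated by
\[
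(\lambda x\dc A.\,M)\,N \to_\beta M[N/x],
\qquad
\lambda x\dc A.\,M\,x \to_\eta M \quad (x \text{ not free in } M),
\]
and it may take place anywhere, domains included. We write $\red$ for many-step reduction,
and $=_\beta$, $=_\be$ for conversion. Two terms are \emph{joinable} if they have a common
$\beta\eta$-reduct.

\begin{figure}[t]
\hrule
\[
\frac{s_1:s_2 \text{ an axiom}}{\vdash s_1:s_2}
\qquad
\frac{\Gamma\vdash A:s}{\Gamma,x\dc A\vdash x:A}
\qquad
\frac{\Gamma\vdash M:B\quad\Gamma\vdash A:s}{\Gamma,x\dc A\vdash M:B}
\]
\[
\frac{\Gamma\vdash A:s_1\quad\Gamma,x\dc A\vdash B:s_2\quad (s_1,s_2,s_3)\text{ a rule}}
     {\Gamma\vdash \Pi x\dc A.\,B:s_3}
\qquad
\frac{\Gamma,x\dc A\vdash M:B\quad\Gamma\vdash\Pi x\dc A.\,B:s}
     {\Gamma\vdash\lambda x\dc A.\,M:\Pi x\dc A.\,B}
\]
\[
\frac{\Gamma\vdash M:\Pi x\dc A.\,B\quad\Gamma\vdash N:A}{\Gamma\vdash M\,N:B[N/x]}
\qquad
\frac{\Gamma\vdash M:A\quad\Gamma\vdash B:s\quad A\simeq B}{\Gamma\vdash M:B}
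\]
\hrule
\caption{Typing rules. The relation $\simeq$ is $=_\beta$ in $\Sy_\beta$ and $=_\be$ in $\Sy_\be$.}
\label{fig:typing}
\end{figure}

Figure~\ref{fig:typing} defines two typing relations, $\Sy_\beta$ and $\Sy_\be$, the first
contained in the second. A term is \emph{legal} if it has a type in some context.
A \emph{morphism} $\Sy\to\Ty$ is a map on sorts that preserves axioms and rules; renaming
sorts along a morphism preserves typing.

\begin{exa}\label{ex:systems}
The system $F_\omega$ has the axiom $\st:\square$ and the rules $(\st,\st)$,
$(\square,\st)$, $(\square,\square)$. Adding $(\st,\square)$ gives the Calculus of
Constructions. Adding instead $\square:\triangle$ and $(\triangle,\square)$ gives
$\lambda U^-$, and $\lambda U$ has $(\triangle,\st)$ as well. The system $\lambda\st$ has
one sort, the axiom $\st:\st$ and the rule $(\st,\st)$. Every system has a morphism to
$\lambda\st$.
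\end{exa}

We use the standard metatheory of $\Sy_\beta$ \cite[Section~5.2]{Bar92}: confluence of
$\beta$ on all terms; thinning, substitution and generation; the fact that the type in a
judgement is a sort or has a sort; preservation of judgements under $\beta$-reduction in
the subject, the type or the context; and, for functional systems, uniqueness of types up
to $=_\beta$. We need no metatheory of $\Sy_\be$.

\begin{defi}\label{def:cr}
A system $\Sy$ is \emph{Church--Rosser} if $M$ and $N$ are joinable whenever
$\Gamma\vdash M:A$ and $\Gamma\vdash N:A$ hold in $\Sy_\be$ and $M=_\be N$. It is
\emph{locally confluent} if any two one-step $\beta\eta$-reducts of a legal term of
$\Sy_\be$ are joinable.\footnote{Terminology varies in the literature. Statements about
conversions and statements about peaks must be kept apart, because a conversion between
legal terms may pass through illegal ones.}
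\end{defi}

\subsection{Erasure}

The \emph{erasure} $\er M$ is an untyped $\lambda$-term, with the sorts and a new symbol
$\pi$ as constants:
\[
\er x=x,\quad \er s=s,\quad \er{M\,N}=\er M\,\er N,\quad
\er{\lambda x\dc A.\,M}=\lambda x.\,\er M,\quad
\er{\Pi x\dc A.\,B}=\pi\,\er A\,(\lambda x.\,\er B).
\]
Notice that types passed as arguments are \emph{not} erased. Erasure commutes with
substitution, and $M\red_\be N$ implies $\er M\red_\be\er N$.

\begin{lem}[Geuvers]\label{lem:domain}
If $\er M$ and $\er N$ are the same term, then $M=_\be N$.
\end{lem}
\begin{proof}
The terms $M$ and $N$ differ only in domains, and \eqref{eq:ned} replaces any domain by any
other.
\end{proof}

A \emph{weak head step}, on annotated or untyped terms, contracts a $\beta$-redex $R$ in a
term $R\,N_1\cdots N_k$, where $k\ge 0$. A term \emph{diverges} if it has an infinite sequence
of weak head steps. Divergence is preserved by substitution and by renaming of sorts.

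\begin{lem}\label{lem:stuck}
If $\er W$ diverges, then every $\beta\eta$-reduct of $W\,N$ has the form $W'\,N'$ with
$W\red_\be W'$ and $N\red_\be N'$.
\end{lem}
\begin{proof}
It suffices to show that $W$ does not $\beta\eta$-reduce to an abstraction. If it did, so
would $\er W$. By postponement of $\eta$ \cite[Section~15.1]{Bar84}, there would be $t$ with
$\er W\red_\beta t\red_\eta\lambda x.\,u$. Every $\eta$-reduct of an application is an
application, so $t$ is an abstraction. By standardisation \cite[Section~11.4]{Bar84},
$\er W$ then reaches an abstraction by weak head steps, a contradiction.
\end{proof}

\section{Proofs over a Hidden Index}\label{sec:translation}

Lemmas~\ref{lem:domain} and~\ref{lem:stuck} tell us what to look for: divergent terms with
the same erasure and different types. Instantiating a polymorphic term does not help, since
the instance stays visible as an argument. In this section we translate every proof into
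one whose type depends on an index, while its erasure does not. All judgements in this
section are in $\Sy_\beta$.

\subsection{Logical Systems}

\begin{defi}\label{def:logical}
A system $\Sy$ is \emph{logical} if it is functional and
\begin{enumerate}
\item it contains the sorts, the axiom and the rules of $F_\omega$;
\item it has no axiom of the form $s:\st$;
\item in each of its rules $(s_1,s_2,s_3)$, we have $s_2=\st$ if and only if $s_3=\st$.
\end{enumerate}
\end{defi}

All systems of Example~\ref{ex:systems} other than $\lambda\st$ are logical. Let us fix a
logical system $\Sy$. Relative to a context, a \emph{type} is a sort or a term that has a
sort as its type. A \emph{proposition} is a term of type $\st$, and a \emph{proof} is a term
that has a proposition as its type.

\begin{lem}\label{lem:class}\leavevmode
\begin{enumerate}
\item No sort is a proposition. A type that is $\beta$-convertible to a proposition is a
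proposition.
\item Whether a type is a proposition, and whether a legal term is a proof, are unaffected
by thinning, by well-typed substitution, and by $\beta$-reduction in the term or the context.
\item Sorts and products are not proofs. A legal product $\Pi x\dc A.\,B$ is a proposition
exactly when $B$ is. A legal term $\lambda x\dc A.\,M$ or $M\,N$ is a proof exactly when $M$ is.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first claim follows from generation, as there is no axiom $s:\st$. Let a type $A$ be
convertible to a proposition. A common $\beta$-reduct $A'$ has type $\st$, so $A$ is not a
sort. Hence $A$ has a sort $s$, which is also a type of $A'$, and $s=\st$ by uniqueness of types.

(2) Each operation leaves sorts unchanged and preserves judgements $A:s$. Since a type has at
most one sort, this proves the claim for types. By (1) and uniqueness of types, either all
types of a legal term are propositions or none is. So the claim for terms follows.

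(3) Legal sorts and products have sorts as their types, so they are not proofs by (1). The
claim on products follows from generation and the condition on rules. A legal abstraction
$\lambda x\dc A.\,M$ has a type $\Pi x\dc A.\,B$ with $M:B$. A legal application $M\,N$ has a
type $B[N/x]$ with $M:\Pi x\dc A.\,B$. In both cases we conclude by the claim on products
and by (2).
\end{proof}

\subsection{The Indexed Translation and Its Fundamental Lemma}

We reserve a variable $\alpha$, the \emph{index}, and a companion $\hat x$ for each variable
$x$. A proposition $A$ will become a family $A^\circ:\st\to\st$. A proof of $A$ will have a
\emph{global} version, which proves all members of the family, and a \emph{local} version,
which proves $A^\circ\alpha$. Global versions are needed because proofs may occur in types.
Local versions let us use a hypothesis without applying it to $\alpha$, which would expose
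the index.

\begin{defi}\label{def:translation}
We define $M^\circ$ for every legal term or sort $M$, and $M^\alpha$ for every proof $M$, by
simultaneous recursion. For a type $A$, we use the following term and list of declarations:
\[
\begin{array}{lll}
A^\bullet=\Pi\alpha\dc\st.\,A^\circ\alpha, &
\tel xA=(x\dc A^\bullet,\ \hat x\dc A^\circ\alpha) & \text{if $A$ is a proposition},\\[2pt]
A^\bullet=A^\circ, & \tel xA=(x\dc A^\bullet) & \text{otherwise}.
\end{array}
\]
We write $\Pi\tel xA$ and $\lambda\tel xA$ for the corresponding one or two binders.
On terms that are not proofs, we set
\begin{gather*}
\st^\circ=\st\to\st,\qquad s^\circ=s\ \ (s\neq\st),\qquad x^\circ=x,\\
(M\,N)^\circ=M^\circ N^\circ,\qquad
(\lambda x\dc A.\,M)^\circ=\lambda x\dc A^\bullet.\,M^\circ,\\
(\Pi x\dc A.\,B)^\circ=
\begin{cases}
\lambda\alpha\dc\st.\,\Pi\tel xA.\,B^\circ\alpha & \text{if $B$ is a proposition},\\
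\Pi x\dc A^\bullet.\,B^\circ & \text{otherwise}.
\end{cases}
\end{gather*}
On proofs, we set
\begin{gather*}
x^\alpha=\hat x,\qquad
(\lambda x\dc A.\,M)^\alpha=\lambda\tel xA.\,M^\alpha,\qquad
(M\,N)^\alpha=
\begin{cases}
M^\alpha N^\circ N^\alpha & \text{if $N$ is a proof},\\
M^\alpha N^\circ & \text{otherwise},
\end{cases}\\
M^\circ=\lambda\alpha\dc\st.\,(M^\alpha\rho),
\end{gather*}
where the substitution $\rho$ replaces every free companion $\hat y$ by $y\,\alpha$.
The context $\Gamma^\circ$ is obtained from $\Gamma$ by replacing each $x\dc A$ by
$x\dc A^\bullet$. The context $\Gamma^\alpha$ is obtained by replacing each $x\dc A$ by
$\tel xA$ and putting $\alpha\dc\st$ in front.
\end{defi}

By Lemma~\ref{lem:class}, the clauses are exhaustive, and the case distinctions are stable
under substitution and reduction.

\begin{exa}
The polymorphic identity $\lambda X\dc\st.\,\lambda x\dc X.\,x$ has the local version
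\[
\lambda X\dc\st\to\st.\;\lambda x\dc(\Pi\alpha\dc\st.\,X\alpha).\;\lambda\hat x\dc X\alpha.\;\hat x .
\]
The only free occurrence of $\alpha$ is in the domain of $\hat x$.
\end{exa}

\begin{lem}\label{lem:hidden}
Neither $\alpha$ nor any companion is free in $M^\circ$. If $M$ is a proof, then $\alpha$ is
not free in $\er{M^\alpha}$.
\end{lem}
\begin{proof}
Both claims follow by induction on $M$. For the second, the only free occurrences of
$\alpha$ introduced by the clauses for $M^\alpha$ are in the domains of $\lambda\tel xA$.
\end{proof}

\begin{lem}\label{lem:subst}
Let $M$ be legal in $\Gamma,x\dc A,\Delta$ and let $\Gamma\vdash N:A$. Let $\theta$ be
$[N^\circ/x,\,N^\alpha/\hat x]$ if $N$ is a proof, and $[N^\circ/x]$ otherwise. Then
\begin{enumerate}
\item $M^\circ[N^\circ/x]\red_\beta (M[N/x])^\circ$;
\item $M^\alpha\theta\red_\beta(M[N/x])^\alpha$, if $M$ is a proof.
\end{enumerate}
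\end{lem}
\begin{proof}
We argue by induction on $M$, proving (2) before (1). By Lemma~\ref{lem:hidden}, $\theta$
acts on global translations as $[N^\circ/x]$ does. So (2), and (1) for terms that are not
proofs, follow clause by clause from the induction hypothesis.

It remains to prove (1) when $M$ is a proof. If $N$ is not a proof, then
$M^\alpha\rho\,[N^\circ/x]$ is the term $M^\alpha\theta\rho$. If $N$ is a proof, these two
terms differ only at the free occurrences of $\hat x$ in $M^\alpha$. There the first has
$N^\circ\alpha$ and the second has $N^\alpha\rho$, and $N^\circ\alpha\to_\beta N^\alpha\rho$.
In both cases, using (2),
\[
M^\circ[N^\circ/x]\;\red_\beta\;\lambda\alpha\dc\st.\,(M^\alpha\theta\rho)
\;\red_\beta\;\lambda\alpha\dc\st.\,((M[N/x])^\alpha\rho)\;=\;(M[N/x])^\circ. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:conv}
If $A$ and $B$ are types in the same context and $A=_\beta B$, then
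$A^\circ=_\beta B^\circ$ and $A^\bullet=_\beta B^\bullet$.
\end{lem}
\begin{proof}
Let $M$ be legal and $M\to_\beta M'$. We claim that $M^\circ\red_\beta M'^\circ$, and that
$M^\alpha\red_\beta M'^\alpha$ if $M$ is a proof; for proofs, the second claim implies the
first. If $M$ is the contracted redex, we perform one or two $\beta$-steps and apply
Lemma~\ref{lem:subst}. The other cases follow by induction on $M$. Now take a common
$\beta$-reduct of $A$ and $B$, and use subject reduction and Lemma~\ref{lem:class}(1).
\end{proof}

We can now prove that the translation preserves typing.

\begin{thm}[Fundamental Lemma]\label{thm:fundamental}
If $\Gamma\vdash M:T$, then $\Gamma^\circ$ and $\Gamma^\alpha$ are well formed, and
\begin{enumerate}
\item $\Gamma^\circ\vdash M^\circ:T^\bullet$;
\item $\Gamma^\alpha\vdash M^\alpha:T^\circ\alpha$, if $M$ is a proof.
\end{enumerate}
\end{thm}
\begin{proof}
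We use induction on the derivation, after two remarks.

First, suppose that (1) holds for a judgement $\Gamma\vdash A:s$. Then
$\Gamma^\circ\vdash A^\bullet:s$. For $s\ne\st$ this is (1) itself. For $s=\st$ we have
$A^\circ:\st\to\st$, hence $A^\circ\alpha:\st$, and we apply the rule $(\square,\st)$.

Second, if $M$ is a proof, then (1) follows from (2). Indeed, $y\,\alpha:A^\circ\alpha$
whenever $y\dc A$ is declared in $\Gamma$ and $A$ is a proposition. So $\rho$ is a well-typed
substitution, and $\Gamma^\circ,\alpha\dc\st\vdash M^\alpha\rho:T^\circ\alpha$. We then
abstract $\alpha$ by the rule $(\square,\st)$. For this we need $T^\circ\alpha:\st$, which we
establish together with (2) in each case below.

\emph{Axiom} $s_1:s_2$. We have $s_2\ne\st$, so $s_2^\bullet=s_2$. If $s_1\neq\st$, the
judgement is unchanged. Otherwise $s_2=\square$ by functionality, and $\st\to\st:\square$ by
the rule $(\square,\square)$.

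\emph{Variable and weakening.} By the first remark, the new declarations are well formed. In
particular $A^\circ\alpha:\st$ if the declared type $A$ is a proposition. The claims follow
by the same rules.

\emph{Product}, by a rule $(s_1,s_2,s_3)$. We have $A^\bullet:s_1$. If $s_2\neq\st$, then
$s_3\ne\st$ and $B^\circ:s_2$, and the same rule gives $\Pi x\dc A^\bullet.\,B^\circ:s_3$.
Otherwise $s_2=s_3=\st$ and $B^\circ\alpha:\st$. The same rule, used twice if $s_1=\st$,
gives $\Pi\tel xA.\,B^\circ\alpha:\st$. Abstracting $\alpha$ yields a term of type
$\st\to\st$, as required.

\emph{Abstraction}, with $T=\Pi x\dc A.\,B$. If $B$ is not a proposition, we apply the same
rule to the translated premises. Otherwise, the second premise gives $T^\circ\alpha:\st$, so
its reduct $\Pi\tel xA.\,B^\circ\alpha$ has type $\st$. The first premise, with subject
$M_0$, gives $\Gamma^\alpha,\tel xA\vdash M_0^\alpha:B^\circ\alpha$. We abstract $\tel xA$
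and convert the resulting type to $T^\circ\alpha$.

\emph{Application} of $M_0:\Pi x\dc A.\,B$ to $N:A$. We have $N^\circ:A^\bullet$, and also
$N^\alpha:A^\circ\alpha$ if $N$ is a proof. If $B$ is not a proposition, then
$M_0^\circ N^\circ:B^\circ[N^\circ/x]$. Otherwise, reducing the type of $M_0^\alpha$ gives
$M_0^\alpha:\Pi\tel xA.\,B^\circ\alpha$, and this type is a proposition. Therefore
$(M_0\,N)^\alpha:B^\circ[N^\circ/x]\,\alpha$, and this type is a proposition by
Lemma~\ref{lem:class}. In both cases the type $\beta$-reduces to the required one, by
Lemma~\ref{lem:subst}.

\emph{Conversion} from $A$ to $B$. The second premise shows that $B^\bullet$ has a sort, and
that $B^\circ\alpha:\st$ if $B$ is a proposition. We conclude by Lemma~\ref{lem:conv} and the
conversion rule.
\end{proof}

Finally, we need to know that local versions compute as the original proofs do.

\begin{prop}\label{prop:diverge}
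If a proof $M$ diverges, then so does $\er{M^\alpha}$.
\end{prop}
\begin{proof}
To each proof $M$ we associate a set $\Sim(M)$ of untyped terms:
\begin{itemize}
\item $\Sim(x)=\{\hat x\}$;
\item $\Sim(\lambda x\dc A.\,M)$ consists of the terms $\lambda x.\,\lambda\hat x.\,t$ if $A$
is a proposition, and of the terms $\lambda x.\,t$ otherwise, where $t\in\Sim(M)$;
\item $\Sim(M\,N)$ consists of the terms $t\,u\,v$ with $v\in\Sim(N)$ if $N$ is a proof, and
of the terms $t\,u$ otherwise, where $t\in\Sim(M)$ and $u$ is arbitrary.
\end{itemize}
By definition, $\er{M^\alpha}\in\Sim(M)$. Consider a well-typed substitution $[N/x]$, a term
$t\in\Sim(M)$ and any $u$. Induction on $M$ shows that $\Sim(M[N/x])$ contains $t[u/x]$ if
$N$ is not a proof, and contains $t[u/x,\,v/\hat x]$ if $N$ is a proof and $v\in\Sim(N)$.

Now let $M=(\lambda x\dc A.\,M_0)\,N\,N_1\cdots N_k$, with weak head reduct $M'$. The
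abstraction and all partial applications are proofs, by Lemma~\ref{lem:class}(3). So each
$t\in\Sim(M)$ has the form $(\lambda x.\,\lambda\hat x.\,t_0)\,u\,v\,\vec w$ or
$(\lambda x.\,t_0)\,u\,\vec w$, according to whether $N$ is a proof. One or two weak head
steps take $t$ to an element of $\Sim(M')$. Iterating this proves the claim.
\end{proof}

\section{Church--Rosser, Computationally}\label{sec:main}

With the translation at hand, we can turn divergence into a failure of the Church--Rosser
property. We then read the same implication in the opposite direction, as a lower bound on
the strength of any proof of that property.

\subsection{From Divergence to Unjoinable Terms}

A \emph{program} of a logical system $\Sy$ is a term $M$ such that $X\dc\st,\,x\dc X\vdash M:X$
in $\Sy_\beta$. Thus programs are the bodies of closed terms of the unit type
$\Pi X\dc\st.\,X\to X$.

\begin{lem}\label{lem:whnf}
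Let $X\dc\st,\,g\dc X\to X,\,x\dc X\vdash R:X$ in $\Sy_\beta$. If $R$ does not diverge, then
weak head steps take it to $x$, or to a term $g\,R'$ with $R':X$. In particular, a program
either diverges or reaches $x$.
\end{lem}
\begin{proof}
By subject reduction, we may assume that $R$ has no weak head step. It is not an abstraction,
since $X$ is not convertible to a product. So $R=H\,N_1\cdots N_k$, where $H$ is a variable,
a sort or a product. If $H$ is $X$, a sort or a product, then it has a sort as its type. This
is impossible, as a sort is convertible neither to $X$ nor to a product. By generation and
uniqueness of types, $H=x$ forces $k=0$, and $H=g$ forces $k=1$ and $N_1:X$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Sy$ be a logical system with a divergent program, and let $\phi:\Sy\to\Ty$ be a
morphism to an arbitrary pure type system. Then:
\begin{enumerate}
\item $\Ty$ is not Church--Rosser, and there is a counterexample typed in $\Ty_\beta$;
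\item if $\Ty$ has the rule $(\phi\st,\phi\square)$, then $\Ty$ is not locally confluent.
\end{enumerate}
\end{thm}
\begin{proof}
Let $M$ be a divergent program. It is a proof, so Theorem~\ref{thm:fundamental} gives
\[
\alpha\dc\st,\;\; X\dc\st\to\st,\;\; x\dc(\Pi\alpha\dc\st.\,X\alpha),\;\; \hat x\dc X\alpha
\;\vdash\; M^\alpha:X\alpha .
\]
Let $\Delta=(B\dc\st,\,b\dc B)$, and let $C$ be a proposition in $\Delta$. Define $W_C$ by
applying to $M^\alpha$ the simultaneous substitution
\begin{align*}
\alpha&:=C, &
X&:=\lambda\gamma\dc\st.\,(\gamma\to\gamma)\to B,\\
x&:=\lambda\gamma\dc\st.\,\lambda z\dc\gamma\to\gamma.\,b, &
\hat x&:=\lambda z\dc C\to C.\,b .
\end{align*}
This substitution is well typed, using only the rules of $F_\omega$. So
$\Delta\vdash W_C:(C\to C)\to B$, and
\[
N_C=W_C\,(\lambda y\dc C.\,y)
\]
has type $B$ in $\Sy_\beta$.

By Lemma~\ref{lem:hidden}, $\alpha$ is not free in $\er{M^\alpha}$. Moreover, the erasures of
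the terms substituted for $X$, $x$ and $\hat x$ do not depend on $C$. Hence $\er{N_C}$ does not
depend on $C$, and Lemma~\ref{lem:domain} gives $N_B=_\be N_{B\to B}$.

By Proposition~\ref{prop:diverge}, $\er{M^\alpha}$ diverges, and so does its substitution
instance $\er{W_C}$. For $C=B$ and for $C=B\to B$, the term $\lambda y\dc C.\,y$ is normal.
By Lemma~\ref{lem:stuck}, every reduct of $N_B$ is an application with argument
$\lambda y\dc B.\,y$, and every reduct of $N_{B\to B}$ is an application with argument
$\lambda y\dc B\to B.\,y$. So the two terms are not joinable.

Renaming sorts along $\phi$ preserves typing, equality of erasures and divergence. The same
reasoning therefore applies to the renamed terms, which we call $N_1$ and $N_2$. This
proves (1).

For (2), the additional rule lets us declare a variable $P:B\to\phi\st$. The terms $P\,N_1$
and $P\,N_2$ have type $\phi\st$ and are $\beta\eta$-convertible. Hence
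\[
K=\lambda v\dc P\,N_1.\;(\lambda w\dc P\,N_2.\,w)\,v
\]
is legal in $\Ty_\be$. We have $K\to_\beta\lambda v\dc P\,N_1.\,v$ and
$K\to_\eta\lambda w\dc P\,N_2.\,w$. All further reductions take place inside $N_1$ and $N_2$,
respectively, so these two terms are not joinable.
\end{proof}

Let $\Nat=\Pi X\dc\st.\,(X\to X)\to X\to X$, and let $\overline n$ be the $n$-th Church
numeral. A closed term $N:\Nat$ \emph{has value} $n$ if $N\,X\,g\,x\red_\beta g^n\,x$. By
confluence of $\beta$, values are unique and invariant under $=_\beta$.

\begin{cor}\label{cor:termination}
Let $\Sy$ be a logical system. Suppose that $\Sy$ is Church--Rosser, or that it has the rule
$(\st,\square)$ and is locally confluent. Then, in $\Sy_\beta$:
\begin{enumerate}
\item every program reduces to $x$;
\item there is no closed term of type $\Pi X\dc\st.\,X$;
\item every closed term of type $\Nat$ has a value.
\end{enumerate}
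\end{cor}
\begin{proof}
Item (1) follows from Theorem~\ref{thm:main}, with $\phi$ the identity, and from
Lemma~\ref{lem:whnf}. If $N:\Pi X\dc\st.\,X$ were closed, then $N\,X$ would be a program in
which $x$ is not free. This contradicts (1), and (2) follows.

For (3), let $I=\lambda y\dc X.\,y$ and let $R$ be any term as in Lemma~\ref{lem:whnf}. Then
$R[I/g]$ is a program, so its weak head reduction has some finite length $\ell$. We show by
induction on $\ell$ that $R\red_\beta g^n\,x$ for some $n$. Weak head steps from $R$ give weak
head steps from $R[I/g]$, so $R$ does not diverge. If $R$ reaches $x$, we are done. Otherwise
it reaches a term $g\,R'$. Then $R[I/g]$ reaches $I\,(R'[I/g])$, and one step later
$R'[I/g]$. So the induction hypothesis applies to $R'$. Finally, take $R=N\,X\,g\,x$.
\end{proof}

\subsection{No Combinatorial Proof}

Let $\PAw$ be classical arithmetic of all finite orders. We use Girard's representation
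theorem \cite{Gir72}: if $\PAw$ proves that an algorithm computes a total function
$d:\mathbb N\to\mathbb N$, then there is a closed term $F:\Nat\to\Nat$ of $F_\omega$ with
$F\,\overline n=_\beta\overline{d(n)}$ for all $n$. For a system with finitely many sorts, both
properties of Definition~\ref{def:cr} are arithmetical sentences.

\begin{cor}\label{cor:unprov}
Let $\Sy$ be a logical system with finitely many sorts. Then $\PAw$ does not prove that $\Sy$
is Church--Rosser. If $\Sy$ has the rule $(\st,\square)$, then $\PAw$ does not prove that $\Sy$
is locally confluent either.
\end{cor}
\begin{proof}
The proof of Corollary~\ref{cor:termination} proceeds by induction on terms, derivations and
lengths of reductions, always for arithmetical statements. The same holds for the syntactic
results quoted in Section~\ref{sec:pts}, none of which involves normalisation. So, for the
given $\Sy$, that corollary is a theorem of first-order Peano arithmetic.

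Consider the following algorithm. On input $e$, check whether $e$ codes an
$F_\omega$-derivation of $\vdash F:\Nat\to\Nat$, with its $\beta$-conversions written out. If
not, return $0$. Otherwise search for the value $n$ of $F\,\overline e$ and return $n+1$.

Suppose that $\PAw$ proves the property in question. Since $\Sy$ contains $F_\omega$,
Corollary~\ref{cor:termination}(3) shows that $\PAw$ proves the algorithm total. By Girard's
theorem, the function $d$ that it computes is represented by some $F$, with a derivation coded
by some $e$. Then $F\,\overline e$ has value $d(e)$, so $d(e)=d(e)+1$, which is absurd.
\end{proof}

Since $F_\omega$ and the Calculus of Constructions are Church--Rosser \cite{Geu92,Geu93}, we
obtain two true statements of rewriting theory that higher-order arithmetic cannot prove.

\section{Back to Type:Type}\label{sec:star}

To apply Theorem~\ref{thm:main} to $\lambda\st$, we only need the inconsistency of
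$\lambda U^-$ \cite{Hur95}. We nevertheless spell out a paradox, both for completeness and
because it sheds light on the other problem considered in \cite{GW94}. We follow Coquand's
variant \cite{Coq23} of Hurkens' argument. That such a loop becomes periodic after erasure is
the observation of Barthe and Coquand \cite{BC06}.

\begin{prop}[after \cite{Hur95,BC06,Coq23}]\label{prop:loop}
In $\lambda U^-_\beta$ there are terms $L_0,L_1,\ldots$, all with the same erasure, such that
$A\dc\st,\,f\dc A\to A\vdash L_n:A$ and $L_n\red_\beta f\,L_{n+1}$.
\end{prop}
\begin{proof}
Write $TY$ for $(Y\to\st)\to\st$, and define
\begin{align*}
U&=\Pi Y\dc\square.\,(TY\to Y)\to Y,\\
\inn&=\lambda\varphi\dc TU.\,\lambda Y\dc\square.\,\lambda r\dc TY\to Y.\;
   r\,\bigl(\lambda q\dc Y\to\st.\,\varphi\,(\lambda u\dc U.\,q\,(u\,Y\,r))\bigr),\\
\out&=\lambda u\dc U.\;u\,(TU)\,\bigl(\lambda\psi\dc T(TU).\,\lambda p\dc U\to\st.\,
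   \psi\,(\lambda\varphi\dc TU.\,p\,(\inn\,\varphi))\bigr),\\
\delta&=\lambda u\dc U.\,\inn\,(\out\,u).
\end{align*}
Thus $\inn:TU\to U$ and $\out:U\to TU$. Let $\sigma p$ abbreviate
$\lambda u\dc U.\,p\,(\delta u)$. Unfolding the definitions gives
\begin{equation}\label{eq:shift}
\out\,(\inn\,\varphi)\,p=_\beta\varphi\,(\sigma p),
\qquad\text{and hence}\qquad
\out\,(\delta u)\,p=_\beta\out\,u\,(\sigma p).
\end{equation}
Next, let
\begin{align*}
\Phi&=\lambda u\dc U.\,\Pi p\dc U\to\st.\;p\,(\delta u)\to\out\,u\,p\to A,\\
\Psi&=\lambda p\dc U\to\st.\,\Pi u\dc U.\;p\,u\to\out\,u\,p\to A, \qquad\qquad c=\inn\,\Psi,\\
a_n&=\lambda u\dc U.\,\lambda h\dc\Phi\,(\delta^n u).\;
   h\,\Phi\,(\lambda p\dc U\to\st.\,h\,(\sigma p)),\\
b_n&=\lambda p\dc U\to\st.\,\lambda h\dc p\,(\delta^{n+1}c).\,\lambda k\dc\Psi\,(\sigma^{n+1}p).\;
   f\,\bigl(k\,c\,h\,(\lambda u\dc U.\,k\,(\delta u))\bigr),\\
L_n&=a_n\,c\,b_n\,a_{n+1}.
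\end{align*}
By \eqref{eq:shift}, if $h:\Phi\,u$ then $\lambda p\dc U\to\st.\,h\,(\sigma p)$ has type
$\Phi\,(\delta u)$. Likewise, if $k:\Psi\,q$ then $\lambda u\dc U.\,k\,(\delta u)$ has type
$\Psi\,(\sigma q)$, which is convertible to $\out\,c\,q$. Using
$\out\,(\delta^n u)\,p=_\beta\out\,u\,(\sigma^n p)$, we obtain
\[
a_n:\Psi\,(\sigma^n\Phi),\qquad b_n:\Phi\,(\delta^n c),\qquad L_n:A .
\]
The number $n$ affects domains only, so all $L_n$ have the same erasure. Finally,
\[
L_n\;\red_\beta\;
f\,\bigl(a_{n+1}\,c\,(\lambda p\dc U\to\st.\,b_n\,(\sigma p))\,
        (\lambda u\dc U.\,a_{n+1}\,(\delta u))\bigr),
\]
and the two displayed abstractions reduce to $b_{n+1}$ and $a_{n+2}$, respectively.
\end{proof}

\begin{cor}\label{cor:star}
No system that receives a morphism from $\lambda U^-$ is Church--Rosser. This includes
$\lambda U^-$, $\lambda U$ and $\lambda\st$. Moreover, $\lambda\st_\be$ has a closed legal term
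with two one-step reducts that are not joinable.
\end{cor}
\begin{proof}
The term $L_0[X/A,\,(\lambda y\dc X.\,y)/f]$ is a program of $\lambda U^-$ in which $x$ is not
free. It diverges by Lemma~\ref{lem:whnf}, so Theorem~\ref{thm:main} applies. In $\lambda\st$
we can close the term $K$ of that theorem by abstracting $B$, $b$ and $P$. The new abstractions
have normal domains and never become $\eta$-redexes, since their bodies remain abstractions
in all reducts of the two terms concerned.
\end{proof}

Although we did not need a fixed-point combinator, the system $\lambda\st_\be$ has one. This is
a direct consequence of Proposition~\ref{prop:loop} and Lemma~\ref{lem:domain}. By contrast,
the combinators of Curry and Turing cannot be typed in $\lambda U$ \cite{GV25}.

\begin{prop}\label{prop:theta}
In $\lambda\st_\be$ there is a closed term $\Theta:\Pi A\dc\st.\,(A\to A)\to A$ with
$\Theta\,A\,f\red_\beta f\,(\Theta\,A\,f)$. Furthermore, every pure untyped $\lambda$-term is the
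erasure of a legal term.
\end{prop}
\begin{proof}
Rename all sorts to $\st$. For $F:\st\to\st$, let $\mu F=L_0[\st/A,\,F/f]$, which has type $\st$.
Since $L_0\red_\beta f\,L_1$ and $L_1=_\be L_0$, we have $\mu F=_\be F\,(\mu F)$.

Let $E=\Pi A\dc\st.\,(A\to A)\to A$ and $R=\mu(\lambda Z\dc\st.\,Z\to E)$, so that
$R=_\be R\to E$. The term
\[
\vartheta=\lambda z\dc R.\,\lambda A\dc\st.\,\lambda f\dc A\to A.\;f\,(z\,z\,A\,f)
\]
has both types $R\to E$ and $R$. So $\Theta=\vartheta\,\vartheta$ is as required.

Finally, let $D=\mu(\lambda Z\dc\st.\,Z\to Z)$, so that $D=_\be D\to D$. Given an untyped term,
declare all its variables, free or bound, with type $D$. By induction, every subterm has type $D$.
\end{proof}

\section{Conclusion and Future Work}

We have shown that, in logical pure type systems, the Church--Rosser property for $\beta\eta$
implies termination of programs, and therefore consistency. The property fails in Type:Type,
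and where it holds it has no proof within higher-order arithmetic. The dependence on
consistency that Geuvers and Werner found in one extended calculus is thus a general fact.

Our converse to Geuvers' theorem stops short of an equivalence. It gives termination for closed
terms of data types, rather than normalisation of all legal terms, and it uses the rules of
$F_\omega$. It would be interesting to know whether an arbitrary functional system is
Church--Rosser exactly when it normalises. Our conversions also pass through ill-typed instances
of \eqref{eq:ned}, so they do not show whether terms related by a typed $\beta\eta$-equality
judgement are always joinable. Finally, the typing of $\Theta$ in Proposition~\ref{prop:theta}
uses the same conversions, and the existence of a fixed-point combinator in $\lambda\st_\beta$
remains open.

\end{document}
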